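\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Ir}{\mathcal{I}}
\newcommand{\sleep}{\mathfrak{s}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A Finite-Volume Proof of Universality in Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolla, Sidoravicius and Zindy proved that Activated Random Walks on $\Z^d$ have a single critical density, common to all ergodic initial states made of active particles.
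We derive their theorem, for every dimension, sleep rate and jump distribution, from a counting inequality in a finite set.
The proof starts from the definitions and needs neither infinite toppling procedures nor mass transport.
\end{abstract}

\section{Introduction}

Sandpile models were proposed as examples of systems that reach a critical state without any parameter being tuned~\cite{BTW}.
An influential explanation is that such a system settles at the threshold density of a conservative dynamics on the infinite lattice~\cite{DMVZ}.
This presupposes that there is only one threshold.
The deterministic Abelian sandpile fails this test, since it has stabilizable and non-stabilizable ergodic states of equal density~\cite{FR}.

For Activated Random Walks (ARW), Rolla, Sidoravicius and Zindy~\cite{RSZ} showed that the threshold is indeed unique.
Their theorem is now the usual way of defining the critical density.
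It plays this role, for example, in recent one-dimensional work on the density conjecture~\cite{HJJ,Forien} and on initial states with sleeping particles~\cite{FHJMRR}.

In this paper we give a shorter and more elementary proof of that theorem.
It rests on an inequality between two arbitrary deterministic configurations in a finite set.

\paragraph{Sharpness of the transition.}

In the ARW, active particles perform random walks with jump distribution $p(\cdot)$.
A particle that is alone falls asleep at rate $\lambda$, and it sleeps until another one joins it.
Roughly, a configuration is stabilizable if activity dies out at every site, and explosive if it dies out at none.
Precise definitions are in \S\ref{sec:definitions}.

\begin{theorem}[\cite{RSZ}]
\label{thm:main}
Fix $d\ge1$, a sleep rate $\lambda\in(0,\infty)$, and a jump distribution $p(\cdot)$ whose support generates the group $\Z^d$.
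Then some $\zeta_c=\zeta_c(d,\lambda,p)$ has the following property.
Let $\eta$ be a random active configuration whose law is invariant and ergodic under translations, and let $\zeta$ be its mean number of particles per site.
If $\zeta<\zeta_c$, then $\eta$ is a.s.\ stabilizable.
If $\zeta>\zeta_c$, then $\eta$ is a.s.\ explosive.
\end{theorem}

No symmetry, range or moment condition is imposed on $p(\cdot)$.
As in~\cite{RSZ}, bounds on the value of $\zeta_c$, such as $\zeta_c\le1$~\cite{AGG,Shellef}, are separate results and play no part in the proof.

\paragraph{Heuristics for the proof.}

Suppose that $\xi$ is stabilizable and that $\eta$ has lower density.
In a large box, regard $\xi(x)$ as a number of seats at $x$, and force each particle of $\eta$ to walk until it finds a free seat or leaves the box.
What remains lies below $\xi$, so it is no harder to stabilize than $\xi$.
The apparent difficulty is to control the cost of seating the particles.

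We avoid this question altogether.
There are fewer particles than seats, so a positive fraction of the seats stay free, and \emph{at a site with a free seat the cost is zero}, because no particle was ever forced to leave it.
At these sites, $\eta$ needs no more topplings than $\xi$ does.
This rules out explosion, which would make the number of topplings large at nearly all sites of the box.

\paragraph{Mathematical overview.}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{RSZ}, also presented in~\cite[\S8]{Rolla}.
We take from it the idea of pushing one configuration below another and then stabilizing both with the unused instructions.
In~\cite{RSZ} this embedding is performed on all of $\Z^d$, in infinitely many rounds of infinitely many topplings, and most of the work goes into justifying it.
Mass transport shows that each round is well defined.
An intermediate Poisson state makes the coupling ergodic, which gives a zero-one law for the odometer of the embedding.
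A second mass transport and Fatou's lemma show that this odometer is finite.
Lastly, the infinite procedure is converted into finite ones, with modified initial configurations, so that the Least Action Principle applies.

Our contribution is to use only the sites that the embedding never topples, which makes all of these steps unnecessary.
A single finite procedure yields the inequality of Theorem~\ref{thm:comparison}, and averaging it over a box yields Theorem~\ref{thm:main}.
Comparing a sum of single-site bounds with the initial mass of a box is also how Stauffer and Taggi~\cite{ST} obtain $\zeta_c\ge\lambda/(1+\lambda)$.
Like theirs, our argument uses that $\Z^d$ is amenable, whereas the method of~\cite{RSZ} can also be adapted to regular trees~\cite[\S12.2]{Rolla}.

Two standard lemmas remain: the Least Action Principle and the zero-one law for stabilization.
We include their short proofs.
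The only outside result used is the textbook fact that the product of an ergodic system and a mixing one is ergodic.

\section{Definitions and tools}
\label{sec:definitions}

This section sets up the site-wise representation~\cite{DF,RS}, in which Theorem~\ref{thm:main} is formulated, and proves the two lemmas.
For ergodic states of finite density, stabilizability is equivalent to fixation of the continuous-time process~\cite{RS,Rolla}, but we never need that process.

\paragraph{Site-wise representation.}

Write $o$ for the origin, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.
A \emph{configuration} is a map $\eta:\Z^d\to\N_0\cup\{\sleep\}$, where $n\in\N_0$ stands for $n$ active particles and $\sleep$ for one sleeping particle.
It is \emph{active} if it does not take the value $\sleep$.
A site is \emph{stable} if its state is $0$ or $\sleep$, and \emph{unstable} otherwise.

The jump instruction $\tau_{xy}$ moves one particle from $x$ to $y$, after which all particles at $y$ are active.
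The sleep instruction $\tau_{x\sleep}$ changes the state of $x$ from $1$ to $\sleep$, and does nothing if $x$ holds two or more particles.
Each site $x$ carries a stack of instructions $\tau^{x,1},\tau^{x,2},\dots$, with
\[
\PP(\tau^{x,j}=\tau_{x\sleep})=\frac{\lambda}{1+\lambda},
\qquad
\PP(\tau^{x,j}=\tau_{x,x+z})=\frac{p(z)}{1+\lambda}.
\]
The entries of the field $\Ir=(\tau^{x,j})_{x,j}$ are independent of each other and of the initial configuration.

To \emph{topple} $x$ is to apply the first unused instruction of its stack.
A finite sequence of topplings is \emph{legal} for $\eta$ if, starting from $\eta$, each site is unstable at the moment it is toppled.
The \emph{odometer} of the sequence is the function that counts its topplings at each site.
For $V\subseteq\Z^d$, let $m_{V,\eta}$ be the pointwise supremum of the odometers of legal sequences that topple only sites of $V$, and let $m_\eta=m_{\Z^d,\eta}$.
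Directly from this definition, $m_{V,\eta}$ is non-decreasing in $V$, and $m_{B_n,\eta}\uparrow m_\eta$ along the boxes $B_n=\{-n,\dots,n\}^d$.

\begin{definition*}
Given $\Ir$, we call $\eta$ \emph{stabilizable} if $m_\eta$ is finite everywhere, and \emph{explosive} if $m_\eta$ is infinite everywhere.
\end{definition*}

Almost surely, whenever $p(z)>0$, the stack at each site $x$ contains $\tau_{x,x+z}$ infinitely often.
We work on this event throughout.
It has the following consequence.
\begin{itemize}
\item[(T)] A procedure that successively uses instructions at occupied sites of a finite set $V$, carrying out all the jumps, can only make finitely many steps.
\end{itemize}
Indeed, only the finitely many particles that start in $V$ can move, so the number of particles at each site stays bounded.
Fix $z\ne o$ with $p(z)>0$.
If $x$ were used infinitely often, then $x+z$ would receive infinitely many jumps, and so it would be used infinitely often too.
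By induction $x+nz\in V$ for all $n\in\N$, which is impossible.

\paragraph{Least action.}

Let $u:\Z^d\to\N_0$ have finite support.
Among the instructions $\tau^{y,j}$ with $y\in\Z^d$ and $j\le u(y)$, let $\In_u(x)$ count the jumps to $x$ and $\Out_u(x)$ the jumps from $x$.
A jump $\tau_{xx}$ is counted in both.
Define
\[
F_u(x)=\In_u(x)-\Out_u(x),
\qquad
s_u(x)=\I\{u(x)\ge1\text{ and }\tau^{x,u(x)}=\tau_{x\sleep}\}.
\]
The next lemma is a variant of~\cite[Lemma~2.3]{HJJ}; see~\cite{FLP} for its analogue in deterministic sandpiles.

\begin{lemma}[Least Action Principle]
\label{lem:lap}
For $\eta$ active and $V$ finite, $m_{V,\eta}$ is the smallest function $u:\Z^d\to\N_0$ that vanishes outside $V$ and satisfies
\begin{equation}
\label{eq:stable}
\eta+F_u\le s_u\quad\text{on }V.
\end{equation}
\end{lemma}

\begin{proof}
After a legal sequence with odometer $v$, a site $x$ holds $\eta(x)+F_v(x)$ particles.
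We claim that $x$ is stable if and only if this number is at most $s_v(x)$.
This is clear unless $x$ holds exactly one particle.
If that particle is asleep, then, as $\eta$ is active, the last toppling at $x$ put it to sleep, so $s_v(x)=1$.
Conversely, if $s_v(x)=1$, then $x$ was occupied at its last toppling and no particle has left it since.
So the particle was alone, fell asleep, and has not been visited.

Now let $u$ be a solution of~\eqref{eq:stable}, and consider a legal sequence in $V$ with odometer $v\le u$.
If $v(x)=u(x)$ at some $x\in V$, then $F_v(x)\le F_u(x)$ and $s_v(x)=s_u(x)$.
By the claim, $x$ is stable and cannot be toppled next.
Hence no legal sequence in $V$ ever exceeds $u$, that is, $m_{V,\eta}\le u$.

Finally, topple unstable sites of $V$ until there are none, as (T) allows.
By the claim, the resulting odometer $v$ solves~\eqref{eq:stable}.
Thus $v\le m_{V,\eta}\le v$, and $m_{V,\eta}$ is itself a solution.
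\end{proof}

Since $\Out_u+s_u\le u$ for every $u$, it follows from~\eqref{eq:stable} that
\begin{equation}
\label{eq:arrivals}
u\ge\eta+\In_u\quad\text{on }V,\qquad\text{for }u=m_{V,\eta}.
\end{equation}

\paragraph{Stabilization and explosion.}

The second lemma goes back to~\cite[Lemma~4]{RS}.

\begin{lemma}[Zero-one law]
\label{lem:01}
A random active configuration with an ergodic law is either a.s.\ stabilizable or a.s.\ explosive.
\end{lemma}

\begin{proof}
Let $E_x=\{m_\eta(x)=\infty\}$ and suppose $p(z)>0$.
For large $n$, \eqref{eq:arrivals} shows that $m_{B_n,\eta}(x+z)$ is at least the number of jumps to $x+z$ among the first $m_{B_n,\eta}(x)$ instructions at $x$.
Letting $n\to\infty$ gives $E_x\subseteq E_{x+z}$ a.s.
These two events have the same probability, so they a.s.\ coincide.
Because the support of $p(\cdot)$ generates $\Z^d$, all the events $E_x$ a.s.\ coincide, and so almost surely $\eta$ is stabilizable or explosive.
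Both alternatives are translation-invariant events.
The stacks form an i.i.d.\ field independent of $\eta$, so the pair $(\eta,\Ir)$ is ergodic, and one of the alternatives has probability one.
\end{proof}

\section{Stabilization}
\label{sec:stabilization}

We obtain Theorem~\ref{thm:main} from the following comparison, in which only the instructions are random.

\begin{theorem}
\label{thm:comparison}
For all deterministic active configurations $\eta$ and $\xi$, all finite $V\subseteq\Z^d$ and all $k\in\N$,
\begin{equation}
\label{eq:comparison}
\sum_{x\in V}\xi(x)\,\PP\big(m_{V,\xi}(x)\le k\big)
\ \le\
\sum_{x\in V}\eta(x)+k\sum_{x\in V}\PP\big(m_{V,\eta}(x)\le k\big).
\end{equation}
\end{theorem}

The plan is to push $\eta$ below $\xi$ inside $V$, and then to stabilize $\xi$ with the instructions that are left.
On the left side of~\eqref{eq:comparison}, sites used in the first step are paid for by particles of $\eta$.
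At all other sites the two odometers are ordered, and those sites are paid for by the last sum.
We carry this out in three parts, and then deduce Theorem~\ref{thm:main}.

\paragraph{Embedding in a finite set.}

Start from $\eta$.
As long as some site $x\in V$ holds more than $\xi(x)$ particles, take the first such site in lexicographic order and use its next instruction: carry it out if it is a jump, and discard it otherwise.
By (T), this procedure stops.
Let $h(x)$ be the number of instructions used at $x$, and let $\sigma=\eta+F_h\ge0$ be the final particle count.
Then
\begin{equation}
\label{eq:embedding}
\sigma\le\xi\ \text{ on }V,
\qquad
\sigma(x)=\xi(x)\ \text{ if }h(x)>0,
\qquad
\sum_{x\in V}\sigma(x)\le\sum_{x\in V}\eta(x).
\end{equation}
The first property is the stopping rule.
The second holds because $x$ still had at least $\xi(x)$ particles just after it was last used, and lost none afterwards.
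The third holds because no particle enters $V$.

\paragraph{Comparison of the odometers.}

Let $\tilde\Ir$ be the field of unused instructions, $\tilde\tau^{x,j}=\tau^{x,h(x)+j}$.
For each of the countably many possible values $a$ of $h$, the event that the procedure stops with $h=a$ is determined by the instructions $\tau^{x,j}$ with $j\le a(x)$.
It is therefore independent of the other instructions, and summing over $a$ shows that $\tilde\Ir$ has the same law as $\Ir$.

Let $u$ be the function $m_{V,\xi}$ computed from $\tilde\Ir$, and define $\tilde F_u$ and $\tilde s_u$ from $\tilde\Ir$ as well.
By construction, $F_{h+u}=F_h+\tilde F_u$.
Also $\tilde s_u\le s_{h+u}$, since the two agree where $u>0$ and the former vanishes elsewhere.
Using $\sigma\le\xi$, and Lemma~\ref{lem:lap} for $\xi$ and $\tilde\Ir$, we get
\[
\eta+F_{h+u}=\sigma+\tilde F_u\le\xi+\tilde F_u\le\tilde s_u\le s_{h+u}
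\quad\text{on }V.
\]
So $h+u$ solves~\eqref{eq:stable}, and Lemma~\ref{lem:lap} for $\eta$ and $\Ir$ gives
\begin{equation}
\label{eq:odometers}
m_{V,\eta}\le h+u.
\end{equation}

\paragraph{Counting the particles.}

We claim that, for every $x\in V$,
\begin{equation}
\label{eq:pointwise}
\xi(x)\,\I\{u(x)\le k\}\ \le\ \sigma(x)+k\,\I\{m_{V,\eta}(x)\le k\}.
\end{equation}
We may assume $u(x)\le k$.
If $h(x)>0$, then $\xi(x)=\sigma(x)$ by~\eqref{eq:embedding}.
If $h(x)=0$, then $m_{V,\eta}(x)\le k$ by~\eqref{eq:odometers}, while $\xi(x)\le u(x)\le k$ by~\eqref{eq:arrivals} applied to $\xi$ and $\tilde\Ir$.
In both cases~\eqref{eq:pointwise} holds.

Sum~\eqref{eq:pointwise} over $V$, use the last property in~\eqref{eq:embedding}, and take expectations.
Since $u$ has the law of $m_{V,\xi}$, this proves Theorem~\ref{thm:comparison}.
\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}

Let $\xi$ and $\eta$ now be random active configurations with translation-invariant laws, such that $\xi$ is a.s.\ stabilizable and $\eta$ is a.s.\ explosive.
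We show that
\begin{equation}
\label{eq:densities}
\E\,\xi(o)\le\E\,\eta(o).
\end{equation}

Take $V=B_n$ in~\eqref{eq:comparison}, integrate over the two laws, and divide by $|B_n|$.
On the left, use $m_{B_n,\xi}\le m_\xi$.
On the right, fix $r<n$ and use $m_{B_n,\eta}(x)\ge m_{x+B_r,\eta}(x)$ for $x\in B_{n-r}$.
By translation invariance,
\[
\E\big[\xi(o)\,\I\{m_\xi(o)\le k\}\big]
\ \le\
\E\,\eta(o)+k\,\PP\big(m_{B_r,\eta}(o)\le k\big)+k\,\frac{|B_n\setminus B_{n-r}|}{|B_n|}.
\]
The last term vanishes as $n\to\infty$.
The middle term on the right then vanishes as $r\to\infty$, because $\eta$ is a.s.\ explosive.
Finally, as $k\to\infty$, the left side increases to $\E\,\xi(o)$, because $\xi$ is a.s.\ stabilizable.
This proves~\eqref{eq:densities}.

Define $\zeta_c$ as the supremum of the densities of a.s.\ stabilizable ergodic laws on active configurations; the empty configuration gives one such law.
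An ergodic law with density $\zeta>\zeta_c$ is not a.s.\ stabilizable, so by Lemma~\ref{lem:01} it is a.s.\ explosive.
If $\zeta<\zeta_c$, then some a.s.\ stabilizable law has density larger than $\zeta$.
By~\eqref{eq:densities}, an ergodic law with density $\zeta$ cannot be a.s.\ explosive, so by Lemma~\ref{lem:01} it is a.s.\ stabilizable.
\qed

\begin{remark*}
Each side of~\eqref{eq:comparison} involves only one of the two configurations.
This gives a formula for the critical density in which no initial law appears:
\[
\zeta_c=\sup_{k\in\N}\ \inf_{V}\ \sup_{\xi}\ \frac1{|V|}\sum_{x\in V}\xi(x)\,\PP\big(m_{V,\xi}(x)\le k\big),
\]
where $V$ ranges over non-empty finite sets and $\xi$ over deterministic active configurations.
Indeed, our estimate for the left side of~\eqref{eq:comparison} is valid for every finite $V$, and shows that this expression is at least every stabilizable density.
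Our estimate for the right side shows that it is at most every explosive density, and i.i.d.\ Poisson states provide all densities above $\zeta_c$.
\end{remark*}

\end{document}
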